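\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\textbf{A mean speed CFL condition for sparse grid discontinuous Galerkin methods with variable coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

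\begin{document}
\maketitle

\begin{abstract}
We show that the stable time step of explicit Runge--Kutta sparse grid discontinuous Galerkin (DG) methods is governed by averages of the wave speed rather than by its maximum. The result holds for symmetric hyperbolic systems with variable coefficients, for every polynomial degree and dimension $d$, and on every adaptive sparse grid. The averages are taken over cross sections of the active elements. A CFL condition formed with $L^p$ averages is sufficient for any $p>1$, and one formed with $L^1$ averages is necessary. For $p=\infty$ the dimension enters only through a factor $\log d$, and this factor is sharp. On the standard sparse grid of mesh size $h$, a step proportional to $h$ is therefore stable even for unbounded velocities, such as all Sobolev fields. For a Coulomb force the threshold has order $h$, against $h^3$ on the full grid. As an application, we obtain explicit sparse grid schemes of arbitrary order for the nonlinear Vlasov--Maxwell system in six dimensions. They are stable for all $L^2$ data under a condition $\Delta t\le ch$, with $c$ determined by the final time and the $L^2$ norms of the data, and they converge for smooth solutions. The proofs use a weighted inequality for multiwavelets and an unequal splitting of the speed between coarse and fine levels.
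\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the largest stable time step of the sparse grid discontinuous Galerkin (DG) method for symmetric hyperbolic systems in $d\ge2$ dimensions:
\begin{equation}\label{eq:pde}
u_t+\cL u=0,\qquad
\cL u:=\sum_{\ell=1}^d\Bigl(A_\ell(x)\,\partial_\ell u+\tfrac12(\partial_\ell A_\ell)\,u\Bigr).
\end{equation}
The zeroth order term disappears when $\sum_\ell\partial_\ell A_\ell=0$. Thus \eqref{eq:pde} includes incompressible transport, the Vlasov equation with given fields, and Maxwell's equations.

Runge--Kutta (RK) DG methods \cite{CS} on a tensor grid of size $h$ use $O(h^{-d})$ unknowns. Sparse grids \cite{BG} need only $O(h^{-1}|\log h|^{d-1})$. The two ideas were combined in \cite{WTGC,GC16}, and an adaptive version, which selects individual multiwavelet elements, was given in \cite{GC17}. Kinetic equations are a principal application \cite{TGC,SSEH}. There the velocity is variable, and it often depends on the solution.

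On a full grid, the CFL condition \cite{CFL} limits the step to a multiple of $h/\sup_x\sum_\ell|A_\ell(x)|$. Eigenvalue computations by Tao, Chen, Zhang and Cheng \cite{TCZC} suggested that sparse grids allow more. Huang \cite{Huang} proved this for piecewise constants, forward Euler stepping and a constant velocity $(c_1,\dots,c_d)$. The exact threshold is then $h/\max_\ell|c_\ell|$, a gain of at most $d$. He also found a sufficient condition for spaces made of complete levels with a downward closed index set. That analysis uses identities special to constant coefficients and Haar functions. It does not say which speed limits the step when the velocity varies, or which mesh size does so when single elements are refined. We answer these two questions, with three main results.

First, we bound the threshold $\Delta t^*$ from both sides on an arbitrary adaptive sparse grid (Theorem~\ref{thm:main}). Apart from a term involving $\partial_\ell A_\ell$, which is zero for Vlasov equations, the governing quantity is
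\[
\max_{K}\ \sum_{\ell=1}^d
\frac{\text{mean of $|A_\ell|$ over a cross section of $K$}}{\text{mesh size of $K$ in direction $\ell$}},
\]
where $K$ runs over the active elements. Means in $L^p$, $p>1$, give a sufficient condition, and means in $L^1$ give a necessary one. The $L^1$ condition is also sufficient up to powers of $|\log h|$, and some such loss is unavoidable. For $p=\infty$ the constant is $O(\log d)$, which is the correct order.

Second, on the standard sparse grid with $\partial_\ell A_\ell\in L^p$, $p>1$, and $h$ small, this gives
\begin{equation}\label{eq:intro-main}
\frac{c\,h}{\alpha_p}\le\Delta t^*\le\frac{C\,h}{\alpha_1},
\qquad
\alpha_p:=\max_{\ell}\ \sup_{z}\ \norm{A_\ell}_{L^p(\{x_\ell=z\})}
\end{equation}
(Theorem~\ref{thm:standard}). So for variable coefficients the gain over the full grid is not bounded by $d$. It can be arbitrarily large for smooth velocities, and it has order $h^{-2}$ for a Coulomb force. The scheme converges with these steps. For unbounded $H^1$ velocities it converges to the DiPerna--Lions solution, without the truncation of the velocity that is used for an explicit full grid scheme in \cite{Soga}. We also decide, except for one endpoint, when $c$ is independent of $d$.

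Third, the choice $p=2$ makes the CFL condition for the Vlasov--Maxwell system depend only on the $L^2$ norm of the fields, which the scheme itself controls. This yields stability with a fixed step $\Delta t\sim h$ for arbitrary $L^2$ data, together with a fully discrete error estimate (Theorem~\ref{thm:vm}). Sparse grid DG methods for this system were proposed in \cite{TGC}. Error estimates on full grids are given in \cite{CGLM,YL}.

We work in one direction at a time, as in \cite{Huang}, but a weighted inequality takes the place of his leakage identities. For Haar functions, inequalities of this kind go back to Fefferman and Phong \cite{Fef} and to Chang, Wilson and Wolff \cite{CWW}, and to Wilson \cite{Wil} in two parameters. We give a short proof of the version we need. The pairing of a sufficient $L^p$ condition with a necessary $L^1$ condition follows the Fefferman--Phong theory of Schr\"odinger operators. The estimate between levels is a weighted form of the strengthened Cauchy--Schwarz inequality of multilevel methods \cite{Yse}. Unlike \cite{Huang}, we determine thresholds up to constants, and we do not treat forward Euler.

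Section~\ref{sec:prelim} defines the scheme. Section~\ref{sec:adaptive} treats adaptive grids, and Section~\ref{sec:standard} the standard sparse grid. Section~\ref{sec:vm} is devoted to the Vlasov--Maxwell system, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega=(0,1)^d$. Other boxes are reduced to this one by scaling. Each direction is either \emph{periodic} or \emph{open}, the latter meaning zero inflow data. The $A_\ell$ are real symmetric $M\times M$ matrices, and $|A_\ell|$ is the spectral norm. We assume that $A_\ell,\partial_\ell A_\ell\in L^1(\Omega)$, with the derivative taken in the periodic sense in a periodic direction. Then $A_\ell$ has a trace $A_\ell(z,\cdot)$ on every hyperplane $x_\ell=z$. Norms without a subscript are $L^2$ norms or the induced operator norms. For a box $Q$ we write
\[
\norm{w}_{p,Q}:=\Bigl(\frac1{|Q|}\int_Q|w|^p\Bigr)^{1/p},
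\]
with the usual meaning for $p=\infty$. Subscripts on a constant list everything it depends on.

\subsection{Multiwavelets and adaptive sparse grids}

Fix a degree $k\ge0$. Let $V_n$ consist of the functions on $[0,1]$ that are polynomials of degree at most $k$ between consecutive points of $Z_n:=2^{-n}\mathbb Z\cap[0,1]$. Put $W_0=V_0$ and $W_n=V_n\cap V_{n-1}^\perp$ \cite{Alpert}. Derivatives of such functions are taken cell by cell. The standard inverse inequalities read
\begin{equation}\label{eq:inverse}
\norm{\phi}_{L^\infty}^2\le C_k2^n\norm{\phi}^2,\qquad
\norm{\phi'}\le C_k2^n\norm{\phi},\qquad \phi\in V_n.
\end{equation}

A one-dimensional \emph{element} $e$ has a level, a closed interval $I_e$ and a space $W_e$. The \emph{root} has level $0$, interval $[0,1]$ and space $W_0$. For $n\ge1$ there is one element of level $n$ for each dyadic interval of length $2^{1-n}$. Its space consists of the functions in $W_n$ that vanish outside this interval. Its \emph{parent} is the element of level $n-1$ whose interval contains its own.

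A $d$-dimensional element is a tuple $K=(e_1,\dots,e_d)$, with levels $n_\ell$, intervals $I_\ell$ and space $W_K=\bigotimes_\ell W_{e_\ell}$. We set
\[
h_\ell(K):=2^{-n_\ell},\qquad J(K):=\{\ell:n_\ell\ge1\}.
\]
Deleting $e_\ell$ gives a $(d-1)$-dimensional element $Q_\ell(K)$, the \emph{cross section}. In averages, an element stands for the product of its intervals.

\begin{definition}
An \emph{adaptive sparse grid} is a finite nonempty set $\cT$ of elements that is closed under replacing any $e_\ell$ by its parent. Its space is $\cS_\cT=\bigoplus_{K\in\cT}W_K$, taken componentwise for systems. We denote by $N$ the largest level $n_\ell$ occurring in $\cT$, and put $h=2^{-N}$.
\end{definition}

The standard sparse grid is given by $\sum_\ell n_\ell\le N$, and the full grid by $\max_\ell n_\ell\le N$.

For a dyadic interval $I$, the Haar function $\chi_I$ equals $|I|^{-1/2}$ on the left half of $I$ and $-|I|^{-1/2}$ on the right half. Let $\chi_K$ be the product of the $\chi_{I_\ell}(x_\ell)$ over $\ell\in J(K)$. A function in $V_{n_\ell}$ that vanishes outside $I_\ell$ has components only on $e_\ell$ and its ancestors. Hence $\chi_K\in\cS_\cT$ for every $K\in\cT$ and every $k$. We abbreviate $\psi_n:=\chi_{[0,2^{1-n}]}$ for $n\ge1$.

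\subsection{The Runge--Kutta sparse grid DG scheme}

On a hyperplane $x_\ell=z$, write $[u]=u^+-u^-$ and $\{u\}=(u^++u^-)/2$. In a periodic direction we identify $z=0$ and $z=1$. In an open direction the exterior traces are zero. With $D_\ell:=(A_\ell^2)^{1/2}$, the upwind DG form is $b=\sum_\ell b_\ell$, where
\begin{equation}\label{eq:form}
b_\ell(u,v)=\int_\Omega\Bigl(A_\ell\partial_\ell u+\tfrac12(\partial_\ell A_\ell)u\Bigr)\cdot v
+\sum_z\int_{x_\ell=z}\Bigl(A_\ell[u]\cdot\{v\}+\tfrac12D_\ell[u]\cdot[v]\Bigr).
\end{equation}
The sum runs over all dyadic $z\in[0,1]$ and has finitely many nonzero terms. In particular, $b$ does not depend on the grid. All integrals are evaluated exactly.

The term containing $D_\ell$ is symmetric. The rest of $b_\ell$ is antisymmetric, by integration by parts and the identity $[A_\ell u\cdot v]=A_\ell[u]\cdot\{v\}+A_\ell[v]\cdot\{u\}$. Therefore
\begin{equation}\label{eq:energy}
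b(u,u)=\frac12\sum_{\ell}\sum_z\int_{x_\ell=z}D_\ell[u]\cdot[u]\ge0.
\end{equation}
Define $L$ on $\cS_\cT$ by $\ip{Lu}{v}=b(u,v)$. Fix $s\in\{3,7,11,\dots\}$. The scheme is
\begin{equation}\label{eq:scheme}
u^{n+1}=R(-\Delta t\,L)u^n,\qquad R(z):=\sum_{j=0}^s\frac{z^j}{j!}.
\end{equation}
For $s=3$ this is the usual third order RKDG method. The \emph{threshold} $\Delta t^*$ is the supremum of the $t\ge0$ such that $\norm{R(-\Delta t\,L)}\le1$ for all $\Delta t\in[0,t]$.

\begin{lemma}\label{lem:rk}
There are $\lambda_s,C_s>0$ with the following property. If a matrix $Z$ satisfies $\ip{Zu}{u}\ge0$ for all $u$, then
\[
\norm{Z}\le\lambda_s\ \Longrightarrow\ \norm{R(-Z)}\le1,
\qquad\text{and}\qquad
\norm{Z}\le C_s\bigl(1+\norm{R(-Z)}\bigr).
\]
In particular, $\lambda_s/\norm L\le\Delta t^*\le2C_s/\norm L$.
\end{lemma}

\begin{proof}
The implication is a theorem of Tadmor \cite{Tad} for $s=3$ and of Sun and Shu \cite{SS} for all $s\equiv3\pmod4$. For the second statement, expand
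\[
\frac{R(-z)}{(1+z)^{s-1}}=-\frac{z}{s!}+\sum_{j=0}^{s-1}\frac{a_j}{(1+z)^j},
\]
substitute $Z$, and use $\norm{(I+Z)^{-1}}\le1$.
\end{proof}

So a bound on $\Delta t\norm L$ is necessary even for boundedness of a single step, and our task is to determine $\norm L$.

\begin{remark}
Refining the grid between steps, or coarsening it by orthogonal projection, does not increase the norm. The results therefore apply to grids that change in time. A bounded zeroth order term added to \eqref{eq:pde} changes the amplification operator by $O(\Delta t)$. This covers the advective and conservative forms when $\sum_\ell\partial_\ell A_\ell$ is bounded.
\end{remark}

\section{Stability analysis on adaptive sparse grids}\label{sec:adaptive}

We first prove the weighted inequalities. We then estimate the interaction of two levels, deduce the CFL condition, and examine its sharpness. The following quantities are used throughout.

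\begin{definition}[Mean speed constants]
For $1\le p\le\infty$, let
\begin{gather*}
\tau_{\ell,p}(K):=\frac1{h_\ell(K)}\sup_{z\in I_\ell}\norm{A_\ell(z,\cdot)}_{p,Q_\ell(K)},
\qquad
\Theta_p:=(N+1)\max_{K\in\cT}\sum_{\ell=1}^d\norm{\partial_\ell A_\ell}_{p,K},\\
\Gamma_p:=\max_{K\in\cT}\sum_{\ell=1}^d\tau_{\ell,p}(K),
\qquad
\Gamma_p^\circ:=\max_{K\in\cT}\sum_{\ell\in J(K)}\tau_{\ell,p}(K).
\end{gather*}
\end{definition}

The term $\Theta_p$ vanishes if each $A_\ell$ is independent of $x_\ell$. It is $O(N+1)$ for Lipschitz coefficients.

\subsection{Weighted multiwavelet inequalities}

\begin{lemma}[Haar functions]\label{lem:haar}
Let $1<r<\infty$, $0\le w\in L^r(0,1)$ and $f\in L^2(0,1)$. Write $w_I:=\norm w_{r,I}$. Then
\[
\int_0^1wf^2\le w_{[0,1]}\ip f1^2+\frac{r+1}{r-1}\sum_{I\ \mathrm{dyadic}}w_I\ip f{\chi_I}^2.
\]
\end{lemma}

\begin{proof}
Bonami's two-point inequality \cite{Bon} states that, for real $x,y$ and $\rho\ge2$,
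\[
\Bigl(\frac{|x+y|^\rho+|x-y|^\rho}2\Bigr)^{2/\rho}\le x^2+(\rho-1)y^2.
\]
Let $f_I$ be the mean of $f$ on $I$, and let $I_\pm$ be the halves of $I$. Then $f_{I_\pm}=f_I\pm y_I$ with $|I|y_I^2=\ip f{\chi_I}^2$, and $w_I^r=(w_{I_+}^r+w_{I_-}^r)/2$. H\"older's inequality, followed by the two-point inequality with $\rho=2r/(r-1)$, gives
\[
\tfrac12\bigl(w_{I_+}f_{I_+}^2+w_{I_-}f_{I_-}^2\bigr)
\le w_I\Bigl(f_I^2+\frac{r+1}{r-1}\,y_I^2\Bigr).
\]
Multiply by $|I|$ and sum over all $I$ with $|I|>2^{-n}$. The sum telescopes and bounds $\sum_{|I|=2^{-n}}|I|w_If_I^2$ by the right side of the lemma. Since $\int_Iw\le|I|w_I$, the claim follows from Fatou's lemma as $n\to\infty$.
\end{proof}

\begin{lemma}[Multiwavelets]\label{lem:multi}
Let $1\le r\le\infty$, $0\le w\in L^r(0,1)$, and $f=\sum_ef_e\in V_N$ with $f_e\in W_e$. Then
\[
\int_0^1wf^2\le\beta\sum_e\norm w_{r,I_e}\norm{f_e}^2,
\qquad
\beta=\begin{cases}1,&r=\infty,\\ C_{k,r},&1<r<\infty,\\ C_k(N+1),&r=1.\end{cases}
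\]
\end{lemma}

\begin{proof}
Write $w_I=\norm w_{r,I}$ again. For $r=\infty$, put $\Phi_n=\sum_{|I|=2^{-n}}w_I\int_I(P_{V_n}f)^2$, where $P_{V_n}$ is the orthogonal projection. Since $w_{I_\pm}\le w_I$, orthogonality on each $I$ shows that $\Phi_{n+1}-\Phi_n$ is at most the sum of $w_{I_e}\norm{f_e}^2$ over the elements of level $n+1$. Also $\int wf^2\le\Phi_N$, which proves this case.

For $r=1$, use $f^2\le(N+1)\sum_ef_e^2$ and \eqref{eq:inverse}.

Now let $1<r<\infty$. Every $f_e$ other than the root component has mean zero. So only the root contributes to $\ip f1$, and $\ip{f_e}{\chi_I}=0$ unless $I\subseteq I_e$. If $I\subseteq I_e$ and $|I|=2^{-i}|I_e|$, then
\[
|\ip{f_e}{\chi_I}|\le C_k2^{-3i/2}\norm{f_e}.
\]
For $i=0$ this is Cauchy--Schwarz. For $i\ge1$, the function $f_e$ is a polynomial on $I$, so the left side is at most $|I|^{3/2}\norm{f_e'}_{L^\infty}$, and \eqref{eq:inverse} applies.

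For fixed $e$ and $i$, Jensen's inequality bounds the sum of $w_I$ over these $2^i$ intervals by $2^iw_{I_e}$. For fixed $I$ and $i$, there are at most two such elements $e$. The triangle inequality in $i$ now gives
\[
\Bigl(\sum_Iw_I\ip f{\chi_I}^2\Bigr)^{1/2}
\le C_k\sum_{i\ge0}2^{-i}\Bigl(\sum_ew_{I_e}\norm{f_e}^2\Bigr)^{1/2},
\]
and Lemma~\ref{lem:haar} completes the proof.
\end{proof}

For a $(d-1)$-dimensional element $Q$, put $\beta_Q:=\beta^{d-1}$. When $k=0$ and $1<r<\infty$, we use instead the better values supplied by Lemma~\ref{lem:haar}:
\begin{equation}\label{eq:beta-haar}
\beta=\frac{r+1}{r-1},\qquad\beta_Q:=\beta^{\#J(Q)}.
\end{equation}

\begin{proposition}[Weighted inequality on a hyperplane]\label{prop:weighted}
Let $0\le w\in L^r((0,1)^{d-1})$. Let $f=\sum_Qf_Q$ be scalar or vector valued, with $f_Q\in W_Q$ and all levels at most $N$. Then
\[
\int w|f|^2\le\sum_Q\beta_Q\norm w_{r,Q}\norm{f_Q}^2.
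\]
\end{proposition}

\begin{proof}
It suffices to treat scalar $f$. Write the variables as $(x,y)$ with $x\in(0,1)$, and expand $f$ in orthonormal bases of the spaces $W_e$ in $x$. For almost every $y$, the one-dimensional inequality bounds the $x$-integral by the squared coefficients with weights $w_e(y):=\norm{w(\cdot,y)}_{r,I_e}$. Apply the inequality in one variable fewer to each coefficient. Since $\norm{w_e}_{r,Q'}=\norm w_{r,I_e\times Q'}$, the result follows by induction.
\end{proof}

\subsection{Interaction of levels}

Splitting the speed as $|A_\ell|^{1/2}|A_\ell|^{1/2}$ in \eqref{eq:form} bounds the interaction of any two levels, but gives no decay in their distance. We obtain decay by assigning a slightly larger power to the finer level. This is where $p>1$ is used.

\begin{proposition}\label{prop:master}
Let $0\le\eps\le\frac12$ and $1\le r\le p/(1+\eps)$, and let $\beta$, $\beta_Q$ correspond to $r$. Define
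\[
H_\gamma:=\max_{K\in\cT}\sum_{\ell=1}^d\beta_{Q_\ell(K)}\,\tau_{\ell,p}(K)^\gamma,
\qquad
\kappa:=\min\{N+1,\,4/\eps\}.
\]
Then
\begin{equation}\label{eq:master}
\norm L\le C_k\Bigl(\kappa\sqrt{H_{1-\eps}H_{1+\eps}}+\beta^{d-1}\Theta_p\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Assume that the right side is finite. Let $u=\sum_Ku_K$ and $v=\sum_Kv_K$ belong to $\cS_\cT$. Fix $\ell$. Let $u_n$ be the sum of the $u_K$ with $n_\ell(K)=n$, and put
\[
X_\gamma(u_n)^2:=\sum_{n_\ell(K)=n}\beta_{Q_\ell(K)}\tau_{\ell,p}(K)^\gamma\norm{u_K}^2,
\qquad
Y(u_n)^2:=\sum_{n_\ell(K)=n}\norm{\partial_\ell A_\ell}_{p,K}\norm{u_K}^2.
\]
We use the same notation for $v$.

\underline{Step 1: A single level.}
Let $\gamma=1\pm\eps$, and take traces from one side of a hyperplane $x_\ell=z$. The elements $K$ that contribute to the trace of $u_n$ all have the same $e_\ell$, and $z\in I_\ell$. Their cross sections are therefore distinct. Apply Proposition~\ref{prop:weighted} with $w=|A_\ell(z,\cdot)|^\gamma$. Since $\gamma r\le p$, we get
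\[
\int_{x_\ell=z}|A_\ell|^\gamma|u_n|^2
\le2^{-n\gamma}\sum_{n_\ell(K)=n}\beta_{Q_\ell(K)}\tau_{\ell,p}(K)^\gamma\norm{u_K(z,\cdot)}^2.
\]
The same holds with $\partial_\ell u_n$ and $\partial_\ell u_K$ in place of $u_n$ and $u_K$. Now integrate in $z$, or sum over $z\in Z_n$, and use \eqref{eq:inverse}. Each $u_K$ has at most four nonzero one-sided traces on $Z_n$. Hence
\begin{align}
\int_\Omega|A_\ell|^\gamma\bigl(|u_n|^2+4^{-n}|\partial_\ell u_n|^2\bigr)&\le C_k2^{-n\gamma}X_\gamma(u_n)^2,\label{eq:vol}\\
\sum_{z\in Z_n}\int_{x_\ell=z}|A_\ell|^\gamma\bigl(|u_n^+|^2+|u_n^-|^2\bigr)&\le C_k2^{n(1-\gamma)}X_\gamma(u_n)^2.\label{eq:face}
\end{align}
Next take $w=|\partial_\ell A_\ell(z,\cdot)|$. We have $\norm{u_K(z,\cdot)}^2\le C_k|I_\ell|^{-1}\norm{u_K}^2$, and the mean of $\norm{\partial_\ell A_\ell(z,\cdot)}_{p,Q_\ell(K)}$ over $z\in I_\ell$ is at most $\norm{\partial_\ell A_\ell}_{p,K}$. Integration in $z$ gives
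\begin{equation}\label{eq:zero}
\int_\Omega|\partial_\ell A_\ell|\,|u_n|^2\le C_k\beta^{d-1}Y(u_n)^2.
\end{equation}

\underline{Step 2: Two levels.}
Let $n\le m$. In \eqref{eq:form}, write
\[
|D_\ell|=|A_\ell|=|A_\ell|^{(1-\eps)/2}\,|A_\ell|^{(1+\eps)/2}.
\]
Attach the first factor to $u_n$ and the second to $v_m$, and apply Cauchy--Schwarz. By \eqref{eq:vol}, the term containing $\partial_\ell u_n$ is at most
\[
C_k2^{(n-m)(1+\eps)/2}X_{1-\eps}(u_n)X_{1+\eps}(v_m).
\]
The function $u_n$ jumps only on $Z_n\subseteq Z_m$. By \eqref{eq:face}, each of the two face sums is at most
\[
C_k2^{(n-m)\eps/2}X_{1-\eps}(u_n)X_{1+\eps}(v_m).
\]
The remaining term is controlled by \eqref{eq:zero}. These estimates bound the symmetric and antisymmetric parts of $b_\ell$ separately, so they hold for both orders of the arguments:
\begin{equation}\label{eq:two}
|b_\ell(u_n,v_m)|+|b_\ell(v_m,u_n)|
\le C_k2^{-\eps(m-n)/2}X_{1-\eps}(u_n)X_{1+\eps}(v_m)+C_k\beta^{d-1}Y(u_n)Y(v_m).
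\end{equation}
For $n>m$ we use \eqref{eq:two} with the roles of $u$ and $v$ exchanged.

\underline{Step 3: Summation.}
We have $\sum_{i=0}^N2^{-\eps i/2}\le\kappa$. By the definitions of $H_\gamma$ and $\Theta_p$,
\[
\sum_\ell\sum_nX_\gamma(u_n)^2\le H_\gamma\norm u^2,
\qquad
(N+1)\sum_\ell\sum_nY(u_n)^2\le\Theta_p\norm u^2.
\]
For the first term of \eqref{eq:two}, fix $i=|m-n|$, apply Cauchy--Schwarz in $(\ell,n)$, and sum over $i$. For the second, apply Cauchy--Schwarz in $(\ell,n,m)$. This bounds $|b(u,v)|$ by $\norm u\norm v$ times the right side of \eqref{eq:master}.
\end{proof}

\subsection{The mean speed CFL condition}

By Lemma~\ref{lem:rk}, the following theorem bounds $1/\Delta t^*$ from above and below.

\begin{theorem}[Mean speed CFL condition]\label{thm:main}
Let $k\ge0$ and $d\ge2$, and let $\cT$ be any adaptive sparse grid.
\begin{enumerate}
\item[(a)] For $1<p\le\infty$ there is a constant $B_{k,p}$, with $B_{k,\infty}=1$, such that
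\[
\norm L\le C_{k,p}\,B_{k,p}^{\,d-1}\bigl(\log_2(2d)\,\Gamma_p+\Theta_p\bigr).
\]
\item[(b)] $\norm L\le\bigl(C_k(N+1)\bigr)^d(\Gamma_1+\Theta_1)$.
\item[(c)] $\Gamma_1^\circ\le M\norm L+2\Theta_1$. If $k\ge1$, then also $\Gamma_1\le dM\norm L+2\Theta_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Set $\eps_0=\min\{1,p-1\}/2$, $r=p/(1+\eps_0)>1$ and $\eps=\eps_0/\log_2(2d)$. Let $B_{k,p}$ be the constant $\beta$ for this $r$. For nonnegative numbers $\tau_1,\dots,\tau_d$ with sum at most $\Gamma_p$,
\[
\sum_\ell\tau_\ell^{1+\eps}\le\Gamma_p^{1+\eps},
\qquad
\sum_\ell\tau_\ell^{1-\eps}\le d^{\eps}\,\Gamma_p^{1-\eps}\le2\Gamma_p^{1-\eps}.
\]
Insert these bounds and $\kappa\le4/\eps$ into \eqref{eq:master}.

(b) Take $\eps=0$ and $r=p=1$ in \eqref{eq:master}.

(c) Fix $K\in\cT$. For any $z_\ell\in I_\ell$, the fundamental theorem of calculus and $|I_\ell|\le2h_\ell(K)$ give
\begin{equation}\label{eq:ftc}
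\tau_{\ell,1}(K)\le h_\ell(K)^{-1}\norm{A_\ell(z_\ell,\cdot)}_{1,Q_\ell(K)}+2\norm{\partial_\ell A_\ell}_{1,K}.
\end{equation}
For $\ell\in J(K)$, let $z_\ell$ be the midpoint of $I_\ell$. On the corresponding section of $K$ we have $[\chi_K]^2=4/|K|$, and $|K|=2h_\ell(K)|Q_\ell(K)|$. Apply \eqref{eq:energy} to $\chi_K$ times each coordinate vector of $\mathbb R^M$, and add. Since $\operatorname{tr}D_\ell\ge|A_\ell|$,
\[
M\norm L\ge\sum_{\ell\in J(K)}h_\ell(K)^{-1}\norm{A_\ell(z_\ell,\cdot)}_{1,Q_\ell(K)}.
\]
Together with \eqref{eq:ftc}, this proves the first inequality.

If $k\ge1$ and $n_\ell=0$, then $\sqrt3(2x_\ell-1)\chi_K$ is a unit vector in $\cS_\cT$. Its squared jump at $x_\ell=0$ is at least $3/|K|$ on the cross section. As above, $M\norm L\ge\norm{A_\ell(0,\cdot)}_{1,Q_\ell(K)}$. Thus $\tau_{\ell,1}(K)\le M\norm L+2\norm{\partial_\ell A_\ell}_{1,K}$ for every $\ell$, and we sum over $\ell$.
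\end{proof}

For equations of Vlasov type, the theorem and Lemma~\ref{lem:rk} give the following characterization.

\begin{corollary}\label{cor:vlasov}
Let $k\ge1$, and let each $A_\ell\in L^1(\Omega)$ be independent of $x_\ell$. Then, with constants independent of the grid and the coefficients,
\[
\frac{c}{(N+1)^d\,\Gamma_1}\le\Delta t^*\le\frac{C}{\Gamma_1}.
\]
Suppose also that $\norm{A_\ell}_{p,Q}\le C_0\norm{A_\ell}_{1,Q}$ on all cross sections, for some $p>1$. (This holds for polynomial coefficients.) Then the factor $(N+1)^d$ can be dropped, with $c$ depending also on $p$ and $C_0$.
\end{corollary}

\subsection{Sharpness}

One might expect that on an adaptive grid it is enough to impose the full grid CFL condition on each element separately. The first part of the next result shows that this is false in high dimensions, even for constant velocity.

\begin{proposition}\label{prop:sharp}
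Let $k\ge0$ and $M=1$.
\begin{enumerate}
\item[(a)] For $A_1=\dots=A_d=1$ there is a grid with $\norm L\ge\frac1{48}\lfloor\log_2(2d)\rfloor\,\Gamma_\infty$.
\item[(b)] On the standard sparse grid with $d=2$ and $N\ge2$, there is a nonzero velocity with $\Theta_1=0$ and $\norm L\ge\frac18(N-1)\Gamma_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For either boundary condition, the jump of $\psi_n$ at $0$ is at least $2^{(n-1)/2}$.

(a) Put $\nu=\lfloor\log_2(2d)\rfloor$ and $\cT=\{K:\sum_\ell2^{n_\ell}\le6d\nu\}$, so that $\Gamma_\infty\le6d\nu$. The numbers $\pi_n=2^{-n}/(1-2^{-\nu})$, $1\le n\le\nu$, form a probability distribution with $\sum_n\pi_n2^n\le2\nu$. Let
\[
u=\sum_{\boldsymbol n}\prod_{\ell=1}^d\sqrt{\pi_{n_\ell}}\,\psi_{n_\ell}(x_\ell),
\]
where $\boldsymbol n$ runs over the indices in $\{1,\dots,\nu\}^d$ with $\sum_\ell2^{n_\ell}\le6d\nu$. Then $u\in\cS_\cT$ and $\norm u\le1$.

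Fix $\ell$, and call $(n_m)_{m\ne\ell}$ good if $\sum_{m\ne\ell}2^{n_m}\le4d\nu$. By Markov's inequality, the good indices have product probability at least $\frac12$. Since $2^\nu\le2d$, a good index occurs in $u$ with every $n_\ell\in\{1,\dots,\nu\}$. Orthogonality in the transverse variables gives
\[
\int_{x_\ell=0}[u]^2\ge\frac12\Bigl(\sum_{n=1}^\nu\sqrt{\pi_n}\,2^{(n-1)/2}\Bigr)^2\ge\frac{\nu^2}4.
\]
By \eqref{eq:energy}, $\norm L\ge d\nu^2/8\ge\nu\Gamma_\infty/48$.

(b) Let $A_1=2^N$ for $0<x_2<2^{-N}$ and $A_1=0$ elsewhere, and let $A_2=0$. Then $\Gamma_1\le2^N$. The function $u=\sum_{n=1}^{N-1}\psi_n(x_1)\psi_{N-n}(x_2)$ has $\norm u^2=N-1$. Where $A_1\ne0$, its jump at $x_1=0$ is at least $(N-1)2^{N/2-1}$. Hence $b(u,u)\ge(N-1)^22^N/8$.
\end{proof}

\section{The standard sparse grid}\label{sec:standard}

We now take the standard sparse grid of level $N\ge1$, with space $\cS_N$, orthogonal projection $P_N$ and DG operator $L_N$. An element that is fine in one direction is then wide in the others, so its mean speed is an average over a large set.

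\subsection{The CFL condition}

Recall $\alpha_p$ from \eqref{eq:intro-main}, and put $\alpha_p':=\sum_\ell\norm{\partial_\ell A_\ell}_{L^p(\Omega)}$. Throughout this section, $1<p\le\infty$ and $\alpha_p+\alpha_p'<\infty$. This holds whenever $A_\ell,\partial_\ell A_\ell\in L^p(\Omega)$, and in particular for all $W^{1,p}$ coefficients.

\begin{theorem}\label{thm:standard}
Let $\eta_N:=(N+1)h^{1-1/p}\alpha_p'$, which tends to zero as $N\to\infty$. Then
\[
\frac{\alpha_1-2\eta_N}M\le h\norm{L_N}\le C_{k,p,d}\,(\alpha_p+\eta_N).
\]
In particular, \eqref{eq:intro-main} holds for all large $N$, and for all $N$ if $\alpha_p'=0$.
\end{theorem}

\begin{proof}
Every element satisfies $|K|\ge2^{-N}$ and $|Q_\ell(K)|\ge2^{n_\ell-N}$. Hence
\[
\tau_{\ell,p}(K)\le2^{n_\ell+(N-n_\ell)/p}\alpha_p\le\alpha_p/h,
\qquad
\Theta_1\le\Theta_p\le\eta_N/h.
\]
The elements with $n_\ell=N$ have the whole cube as cross section, and their intervals $I_\ell$ cover $[0,1]$. So $\Gamma_1^\circ\ge\alpha_1/h$. Apply Theorem~\ref{thm:main}(a) and (c).
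\end{proof}

\begin{example}[A smooth jet]
Consider $u_t+a(x_2)u_{x_1}=0$, where $a$ is smooth, $\max|a|=1$, and $a$ is supported in an interval of length $\delta$. On the full grid, Theorem~\ref{thm:main}(c) gives $\Delta t^*\le Ch$ for small $h$. On the sparse grid, $\alpha_2\le\delta^{1/2}$, so $\Delta t^*\ge c\,\delta^{-1/2}h$. Both constants are independent of $\delta$. The scheme can thus be stable for a variable velocity and unstable for the same velocity frozen at its maximum. This does not conflict with the domain of dependence argument of \cite{CFL}, because the sparse grid stencil is not local.
\end{example}

\begin{example}[A Coulomb force]
Consider
\[
f_t+\xi\cdot\nabla_xf-\frac{x}{|x|^3}\cdot\nabla_\xi f=0,\qquad(x,\xi)\in(-1,1)^6,
\]
with open boundaries. Here $\alpha_p'=0$, and $\alpha_p<\infty$ for $p<3/2$. So $\Delta t^*$ is comparable to $h$ on the sparse grid. On the full grid, the largest $L^1$ and $L^p$ means of the force over an element are comparable to $h^{-2}$ and occur at the finest level. By Theorem~\ref{thm:main}, $\Delta t^*$ is then comparable to $h^3$.
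\end{example}

\subsection{Dependence on the dimension}

Let $C^*(k,p,d)$ be the smallest constant such that $\limsup_{N\to\infty}h\norm{L_N}\le C^*(k,p,d)\,\alpha_p$ for all systems with $\alpha_p+\alpha_p'<\infty$.

\begin{theorem}\label{thm:dimension}
The constant $C^*(k,p,d)$ is bounded in $d$ if $p=\infty$, or if $k=0$ and $p>3$. It is unbounded in $d$ if $k\ge1$ and $p<\infty$, or if $k=0$ and $p<3$.
\end{theorem}

\begin{proof}
\underline{Step 1: Bounded cases.}
We choose $\eps>0$, $r$ and $\sigma<1$, depending only on $p$, so that
\begin{equation}\label{eq:sigma}
\beta_{Q_\ell(K)}\tau_{\ell,p}(K)^\gamma\le\bigl(\alpha_p2^{n_\ell+\sigma(N-n_\ell)}\bigr)^\gamma,
\qquad\gamma=1\pm\eps.
\end{equation}
For $p=\infty$, take $r=\infty$, $\eps=\frac12$ and $\sigma=0$.

For $k=0$ and $3<p<\infty$, take $r=p/(1+\eps)$ and use \eqref{eq:beta-haar}. As $\eps\to0$, the constant $\beta$ tends to $(p+1)/(p-1)<2$. So we can fix $\eps>0$ and $\sigma\in[1/p,1)$ with $\beta\le2^{\sigma(1-\eps)}$. Now use $\tau_{\ell,p}(K)\le2^{n_\ell}|Q_\ell(K)|^{-1/p}\alpha_p$. Each direction $m\ne\ell$ with $n_m\ge1$ contributes a factor $\beta\,2^{\gamma(n_m-1)/p}\le2^{\gamma\sigma n_m}$, and the other transverse directions contribute $1$. This proves \eqref{eq:sigma}.

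At most one level of an element exceeds $N/2$. Hence
\[
H_\gamma\le(\alpha_p/h)^\gamma\bigl(1+d\,2^{-\gamma(1-\sigma)N/2}\bigr).
\]
Since $h\Theta_p\to0$, Proposition~\ref{prop:master} gives $C^*\le C_k/\eps$.

\underline{Step 2: Unbounded cases.}
Put $\rho=2p/(p-1)>2$. Let $g(x_2,\dots,x_d)\ne0$ belong to the $(d-1)$-dimensional sparse grid space of level $j$. Take $A_1=(|g|/\norm g_{L^\rho})^{\rho-2}$ and $A_\ell=0$ for $\ell>1$, so that $\alpha_p=1$. For $N>j$, the function $u=\psi_{N-j}(x_1)g$ lies in $\cS_N$. Its jump at $x_1=2^{j-N}$ gives $b(u,u)\ge2^{N-j}\norm g_{L^\rho}^2$. Thus
\begin{equation}\label{eq:test}
\norm g_{L^\rho}^2\le C^*2^j\norm g^2.
\end{equation}
If $k\ge1$, take $j=0$ and $g=\prod_{m\ge2}(2x_m-1)$. The ratio $\norm g_{L^\rho}/\norm g$ grows exponentially in $d$.

If $k=0$ and $p<3$, then $\rho>3$, and we fix $\mu$ with $2<\mu<\rho-1$. Expand $g=\prod_{m\ge2}(1+\delta\psi_1(x_m))=\sum_jg_j$, where $g_j$ collects the products of $j$ Haar functions. Then $g_j$ lies in the space of level $j$, and $\norm{g_j}^2=\binom{d-1}j\delta^{2j}$. By \eqref{eq:test} and Cauchy--Schwarz,
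\[
\norm g_{L^\rho}^2\le C^*\Bigl(\sum_j2^{j/2}\norm{g_j}\Bigr)^2
\le\frac{C^*}{1-2/\mu}\,(1+\mu\delta^2)^{d-1}.
\]
The left side equals $(1+(\rho-1)\delta^2+O(\delta^4))^{d-1}$. For a small fixed $\delta$, this forces $C^*$ to grow exponentially in $d$.
\end{proof}

\subsection{Convergence}

We next show that the larger steps give convergent approximations. Let $k\ge1$ and $\delta_N:=h^k(N+1)^{(d-1)/2}$. Let $\cD$ be the space of smooth functions that are periodic in the periodic directions and vanish near the open boundaries. Write $\norm\cdot_*$ for the $C^{d(k+1)}$ norm. The projection $P_N$ is defined on $L^1$ by the usual formula.

\begin{lemma}[Consistency]\label{lem:cons}
For $w\in\cD$,
\begin{equation}\label{eq:cons}
\norm{w-P_Nw}\le C\delta_N\norm w_*,\qquad
\norm{L_NP_Nw-P_N\cL w}\le C(\alpha_p+\alpha_p')\delta_N\norm w_*.
\end{equation}
If $\Delta t\le1$, $\Delta t\norm{L_N}\le\lambda_s$ and $w_0,\dots,w_s\in\cD$, then
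\begin{equation}\label{eq:onestep}
\Bigl\|R(-\Delta t\,L_N)P_Nw_0-P_N\sum_{j=0}^s\frac{\Delta t^j}{j!}w_j\Bigr\|
\le C\Delta t\max_{j<s}\Bigl((\alpha_p+\alpha_p')\delta_N\norm{w_j}_*+\norm{\cL w_j+w_{j+1}}\Bigr).
\end{equation}
The constants depend only on $k$, $p$, $d$, $M$ and $s$.
\end{lemma}

\begin{proof}
In one dimension, $\norm{P_{W_n}\phi}\le C2^{-(k+1)n}\norm\phi_{H^{k+1}}$. Apply this in each variable, as in \cite{GC16}. At most $(j+1)^{d-1}$ multi-indices have sum $j$, so $y_j:=(P_j-P_{j-1})w$ satisfies
\[
\norm{y_j}\le C2^{-(k+1)j}(j+1)^{(d-1)/2}\norm w_*.
\]
This gives the first bound. By \eqref{eq:inverse}, it also shows that $P_jw\to w$ uniformly.

Fix $v\in\cS_N$. Exchanging the arguments in the antisymmetric part of $b(\cdot,v)$ leaves no derivative on the first argument, and only finitely many faces. Hence $b(P_jw,v)\to b(w,v)=\int_\Omega\cL w\cdot v$, and
\[
|\ip{L_NP_Nw-P_N\cL w}v|\le\sum_{j>N}|b(y_j,v)|\le\sum_{j>N}\norm{L_j}\norm{y_j}\norm v.
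\]
Theorem~\ref{thm:standard} gives $\norm{L_j}\le C2^j(\alpha_p+\alpha_p')$, and the second bound follows. Finally, \eqref{eq:onestep} follows from \eqref{eq:cons} and the identity
\[
(-L_N)^jP_Nw_0-P_Nw_j=-\sum_{i=0}^{j-1}(-L_N)^{j-1-i}\bigl(L_NP_Nw_i+P_Nw_{i+1}\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:conv}
Let $k\ge1$, $u^0=P_Nu(0)$ and $0<\Delta t\le ch/(1+\alpha_p+\alpha_p')$, where $c=c_{k,p,d,s}>0$ is sufficiently small.
\begin{enumerate}
\item[(a)] Let $u$ be a smooth solution of \eqref{eq:pde} on $[0,T]$ that is periodic in the periodic directions and vanishes in a fixed neighborhood of the open boundaries. Then
\[
\max_{n\Delta t\le T}\norm{u^n-u(n\Delta t)}\le C(\delta_N+\Delta t^s),
\]
with $C$ independent of $N$ and $\Delta t$.
\item[(b)] Let all directions be periodic, $M=1$ and $p=2$, and let $a=(A_1,\dots,A_d)\in H^1$ be divergence free. For every $u(0)\in L^2$, the scheme converges in $L^2$ as $N\to\infty$, uniformly on $[0,T]$, to the DiPerna--Lions solution of $u_t+a\cdot\nabla u=0$.
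\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:standard}, $\Delta t\norm{L_N}\le\lambda_s$. So $G_N:=R(-\Delta t\,L_N)$ is a contraction.

(a) Apply \eqref{eq:onestep} with $w_j=\partial_t^ju(n\Delta t)$, for which $\cL w_j+w_{j+1}=0$. By Taylor's theorem, the local error is $O(\Delta t\,\delta_N+\Delta t^{s+1})$. Sum over the steps.

(b) By \cite{DL}, weak solutions in $L^\infty(0,T;L^2)$ are unique and conserve the $L^2$ norm. If $g\in L^2$ is orthogonal to $(I+\cL)\cD$, then $e^{-t}g$ is such a solution, so $g=0$. By the Lumer--Phillips theorem, the closure of $-\cL|_{\cD}$ generates a contraction semigroup. By uniqueness, its orbits are the DiPerna--Lions solutions.

The Trotter--Kurtz theorem \cite[Chapter~1, Theorem~6.5]{EK} states that the powers of the contractions $G_N$ converge to this semigroup, uniformly on bounded time intervals, provided that
\[
\Delta t^{-1}(G_N-I)P_Nw\to-\cL w\qquad\text{for all $w$ in the core $\cD$}.
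\]
The left side is $-\sum_{j=1}^s(-\Delta t\,L_N)^{j-1}L_NP_Nw/j!$. By \eqref{eq:cons}, $L_NP_Nw\to\cL w$ in $L^2$. The operators $\Delta t\,L_NP_N$ are uniformly bounded and tend to zero on $\cD$, hence strongly on $L^2$. So the terms with $j\ge2$ tend to zero.
\end{proof}

\section{The Vlasov--Maxwell system}\label{sec:vm}

In this section the velocity depends on the solution. We consider
\begin{equation}\label{eq:vm}
\begin{gathered}
f_t+\xi\cdot\nabla_xf+(E+\xi\times B)\cdot\nabla_\xi f=0,\\
E_t=\nabla\times B-\int\xi f\,d\xi,\qquad B_t=-\nabla\times E.
\end{gathered}
\end{equation}
The variable $x\in(0,1)^3$ is periodic, and $\xi$ lies in a fixed bounded box in $\mathbb R^3$ with open boundaries. Constants may depend on this box. With $F=(E,B)$, write the system as
\[
f_t=-a[F]\cdot\nabla f,\qquad F_t=-\mathcal MF-\mathcal Jf,\qquad a[F]=(\xi,\,E+\xi\times B).
\]
Here $\mathcal M$ is the Maxwell operator and $\mathcal Jf=(\int\xi f\,d\xi,0)$, so that $\norm{\mathcal Jf}\le C_{\mathcal J}\norm f$.

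\subsection{The scheme}

We approximate $f$ in the six-dimensional space $\cS_N$, and $F$ in the three-dimensional one. The operator $\mathcal J$ maps the first space into the second. For $\theta\in\mathbb R$, let $L_N[\theta a[F]]$ and $L_N[\theta\mathcal M]$ be the upwind DG operators for $\theta a[F]\cdot\nabla$ and $\theta\mathcal M$. The upwinding takes the sign of $\theta$ into account, so \eqref{eq:energy} always holds. Define three explicit substeps:
\begin{align*}
\Phi_1^\theta(f,F)&=\bigl(R(-\Delta t\,L_N[\theta a[F]])f,\ F\bigr),\\
\Phi_2^\theta(f,F)&=\bigl(f,\ R(-\Delta t\,L_N[\theta\mathcal M])F\bigr),\\
\Phi_3^\theta(f,F)&=\bigl(f,\ F-\theta\Delta t\,\mathcal Jf\bigr).
\end{align*}
One time step is a composition $\Phi_{i_\nu}^{\theta_\nu}\circ\dots\circ\Phi_{i_1}^{\theta_1}$ given by a splitting method of order $q$, with $1\le q\le s$. This means that
\[
e^{t\theta_1X_{i_1}}\cdots e^{t\theta_\nu X_{i_\nu}}=e^{t(X_1+X_2+X_3)}+O(t^{q+1})
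\]
for noncommuting symbols $X_1,X_2,X_3$. Strang splitting has $q=2$, and methods of every order exist \cite{Yos}.

The $\ell$th component of $a[F]$ does not depend on the $\ell$th variable. Theorem~\ref{thm:standard} with $p=2$ therefore gives
\begin{equation}\label{eq:vm-norm}
\norm{L_N[\theta a[F]]}+\norm{L_N[\theta\mathcal M]}\le C|\theta|\,\frac{1+\norm F}h.
\end{equation}
This estimate is false on the full grid. There, an electric field of unit $L^2$ norm concentrated in one cell gives $\norm L\ge ch^{-5/2}$, by Theorem~\ref{thm:main}(c).

\subsection{Stability and convergence}

\begin{theorem}\label{thm:vm}
Let $f_0,F_0\in L^2$ and $T>0$, and start from $(f^0,F^0)=(P_Nf_0,P_NF_0)$. Put
\[
\mathcal E:=\norm{F_0}+C_{\mathcal J}\,T\,\norm{f_0}\sum_j|\theta_j|.
\]
There is $c>0$, depending only on $k$, $s$, the velocity box and the splitting, such that the following hold whenever
\begin{equation}\label{eq:vm-cfl}
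\Delta t\le\frac{c\,h}{1+\mathcal E}.
\end{equation}
\begin{enumerate}
\item[(a)] For $n\Delta t\le T$, the norm $\norm{f^n}$ is nonincreasing and $\norm{F^n}\le\mathcal E$.
\item[(b)] Let $k\ge1$. Suppose that \eqref{eq:vm} has a smooth solution on $[0,T]$ with these data, and that $f$ vanishes in a fixed neighborhood of the velocity boundary. Then, with $t_n=n\Delta t$ and $C$ independent of $N$ and $\Delta t$,
\[
\max_{t_n\le T}\Bigl(\norm{f^n-f(t_n)}+\norm{F^n-F(t_n)}\Bigr)\le C\bigl(h^k(N+1)^{5/2}+\Delta t^q\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1: Stability.}
We use induction over the substeps. Suppose that the current field has norm at most $\mathcal E$. By \eqref{eq:vm-norm}, \eqref{eq:vm-cfl} and Lemma~\ref{lem:rk}, the RK operators in $\Phi_1^{\theta_j}$ and $\Phi_2^{\theta_j}$ are contractions if $c$ is small. The substep $\Phi_3^{\theta_j}$ leaves $f$ unchanged and increases the norm of the field by at most $|\theta_j|\Delta t\,C_{\mathcal J}\norm{f_0}$. Up to time $T$, these increases total at most $\mathcal E-\norm{F_0}$. This closes the induction and proves (a), also for the intermediate values.

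\underline{Step 2: Comparison for one substep.}
Let $\Psi_i^\theta$ be obtained from $\Phi_i^\theta$ by replacing the DG operators with the differential operators $\theta a[F]\cdot\nabla$ and $\theta\mathcal M$. These maps are polynomial in $\Delta t$. They preserve smoothness and do not enlarge the support of $f$.

Let $U=(f,F)$ be a smooth pair with $f\in\cD$, and let $U_h=(f_h,F_h)$ be a discrete pair with $\norm{F_h}\le\mathcal E$. Give pairs the norm $\norm f+\norm F$, and let $\delta_N=h^k(N+1)^{5/2}$. We claim that, for each substep of the splitting,
\begin{equation}\label{eq:compare}
\norm{\Phi_i^\theta U_h-P_N\Psi_i^\theta U}\le(1+C\Delta t)\norm{U_h-P_NU}+C\Delta t\,\delta_N,
\end{equation}
where $C$ depends on $\mathcal E$ and on finitely many derivatives of $U$.

For $i=1$, write $f_h=(f_h-P_Nf)+P_Nf$. The RK operator does not increase the norm of the first part. For the second part, apply \eqref{eq:onestep} with $p=2$,
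\[
\cL=\theta a[F_h]\cdot\nabla,\qquad w_j=(-\theta a[F]\cdot\nabla)^jf.
\]
Here $\alpha_2\le C(1+\mathcal E)$ and $\alpha_2'=0$. Moreover,
\[
\norm{\cL w_j+w_{j+1}}=|\theta|\,\norm{(a[F_h]-a[F])\cdot\nabla w_j}
\le C\norm{F_h-F}\le C\bigl(\norm{F_h-P_NF}+\delta_N\bigr).
\]
This proves \eqref{eq:compare} for $i=1$. For $i=2$, argue in the same way with $w_j=(-\theta\mathcal M)^jF$. For $i=3$, use
\[
\norm{\mathcal Jf_h-P_N\mathcal Jf}=\norm{P_N\mathcal J(f_h-f)}\le C\bigl(\norm{f_h-P_Nf}+\delta_N\bigr).
\]

\underline{Step 3: The global error.}
Let $U(t)$ be the exact solution, and let $\Psi$ be the composition of the $\Psi_{i_j}^{\theta_j}$. The right side of \eqref{eq:vm} is the sum of three polynomial vector fields on the space of smooth pairs:
\[
(-a[F]\cdot\nabla f,\,0),\qquad(0,\,-\mathcal MF),\qquad(0,\,-\mathcal Jf).
\]
The map $\Psi_i^\theta$ agrees through degree $s$ with the formal Taylor series of the $i$th flow at time $\theta\Delta t$. Apply the order condition to the Lie derivatives of these three fields. It shows that the polynomial $\Psi U(t_n)$ agrees through degree $q$ with the Taylor series of $U(t_n+\Delta t)$. Its remaining coefficients are bounded uniformly in $n$, so
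\[
\norm{\Psi U(t_n)-U(t_{n+1})}\le C\Delta t^{q+1}.
\]
All intermediate pairs in this composition are bounded in each $C^j$ norm, uniformly in $n$ and $\Delta t\le1$. Applying \eqref{eq:compare} to each substep, we find that $e_n:=\norm{(f^n,F^n)-P_NU(t_n)}$ satisfies
\[
e_{n+1}\le(1+C\Delta t)e_n+C\Delta t(\delta_N+\Delta t^q),\qquad e_0=0.
\]
Gronwall's inequality and the projection bound in \eqref{eq:cons} give (b).
\end{proof}

The proof uses no pointwise bound on the discrete fields and no sign condition on the discrete density.

\section{Conclusions}\label{sec:concl}

The time step of an RK sparse grid DG method is limited by mean speeds over cross sections of its elements. On the standard sparse grid, an $L^p$ bound on hyperplanes therefore replaces the pointwise bound of the classical CFL condition. This changes the order of the admissible step for singular coefficients. For the Vlasov--Maxwell system, it allows the step to be fixed in advance from the $L^2$ norms of the data.

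Several questions remain. We have not optimized the constants, and the exact forward Euler threshold on general downward closed sets, asked for in \cite{Huang}, is not determined here. Theorem~\ref{thm:dimension} leaves out the case $k=0$, $p=3$. Finally, the analysis assumes exact integration of the coefficients. Schemes that interpolate them see point values and need a separate treatment.

\end{document}
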